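\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\bg{\boldsymbol{\mathfrak g}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Two-Sided Contractions of Representations and Integral Points on Curves}
\author{Claude}
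\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A semisimple group, its Cartan motion group and its compact dual are real fibers of one algebraic family. For $SU(1,1)$, Bernstein, Higson and Subag obtained unitary representations of all three groups from a single algebraic family of Harish-Chandra modules. For every real form of a simply connected complex semisimple group, we determine exactly which infinite-dimensional irreducible unitary representations of the motion group lie in such a family, and we compute the unitary Jantzen quotients. In real rank one they all do. In higher rank the answer is arithmetic. The direction of the parameter must be rational or quadratic irrational. The first case gives a discrete spectrum like that of the hydrogen atom, and the second gives geometric progressions governed by Pell's equation.
\end{abstract}

\section{Introduction}

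Let $G$ be a noncompact real form of a simply connected complex semisimple group $G_\C$. Let $K$ be a maximal compact subgroup, $\fg=\fk\oplus\fp$ the Cartan decomposition, and $U$ the compact form with Lie algebra $\fk\oplus i\fp$. There is an algebraic family of Harish-Chandra pairs $(\bg,K)$ over the affine line, with a real structure $\sigma$, whose real fibers belong to the groups
\[
\begin{cases}
G & x>0\\
G_0=K\ltimes\fp & x=0\\
U & x<0.
\end{cases}
\]
See \cite{BHSa,BaHS}, and also \cite{Hay,Sub26}.

Call a family $\cF$ of Harish-Chandra modules \emph{hermitian} if it is quasi-admissible, generically irreducible, and rationally isomorphic to its $\sigma$-twisted dual. Its real fibers then have Jantzen filtrations, whose quotients carry hermitian forms. The \emph{spectrum} of $\cF$ is the set of $x\in\R$ at which some nonzero Jantzen quotient is infinitesimally unitary. The main result of Bernstein, Higson and Subag in \cite{BHSb} concerns a hermitian family for $SU(1,1)$ with spectrum
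\[
\{-(2m+1)^{-2}: m=0,1,2,\dots\}\cup[0,\infty).
\]
Its unitary quotients are representations of $SU(2)$ and principal series representations of $SU(1,1)$, which approach one representation of the motion group from opposite sides.

Our problem is to decide when this happens in general. Let $\pi$ be an irreducible unitary representation of $G_0$. A hermitian family $\cF$ will be called a \emph{two-sided contraction to $\pi$} if $\pi$ is a subquotient of $\cF|_0$, and the spectrum of $\cF$ contains all small positive numbers and a sequence of negative numbers tending to zero.

By Mackey's theory, the infinite-dimensional $\pi$ are the representations
\[
\pi(\nu,\mu)=\Ind_{K_\nu\ltimes\fp}^{K\ltimes\fp}(\mu\otimes e^{i\nu}).
\]
Here $\fa\subseteq\fp$ is maximal abelian, $\nu\in\fa^*$ is dominant and nonzero, and $\mu$ is an irreducible representation of the stabilizer $K_\nu$. Let $Q=M_QA_QN_Q$ be the standard parabolic subgroup whose Levi factor $L=M_QA_Q$ is the centralizer of $\nu$, so that $K_\nu=K\cap M_Q$. Let $\rho_Q$ be the half-sum of the roots in $\fn_Q$. The restricted roots give $\fa^*$ a rational structure. Let $S_\nu$ be the smallest rational subspace containing $\nu$. The \emph{degree} of $\nu$ is the degree over $\Q$, possibly infinite, of the field of definition of the line $\R\nu$. This field is generated by the ratios $\langle\nu,\alpha\rangle/\langle\nu,\beta\rangle$, for restricted roots $\alpha,\beta$ with $\langle\nu,\beta\rangle\neq0$.

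\begin{maintheorem}
Let $\nu\ne0$. There is a two-sided contraction to $\pi(\nu,\mu)$ if and only if the following three conditions hold.
\begin{enumerate}[\rm (i)]
\item The representation $\mu$ extends to a unitary representation of $M_Q$.
\item The degree of $\nu$ is one or two.
\item For some $\lambda\in S_\nu$, the representation $\mu\otimes e^{\lambda-\rho_Q}$ of $L$ extends to a holomorphic representation of $L_\C$.
\end{enumerate}
\end{maintheorem}

Condition (i) is automatic for regular $\nu$, and condition (iii) is a congruence. In real rank one all three always hold. For $SL(3,\R)$, take $\mu$ trivial and $\nu=p\varpi_1+q\varpi_2$, where $p,q>0$ and the $\varpi_j$ are the fundamental weights. Then a two-sided contraction exists precisely when $p/q$ is a quotient of two odd integers or a quadratic irrational. So there is one for $p/q=3$ or $\sqrt2$, and none for $p/q=2$ or $\sqrt[3]{2}$.

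When the conditions hold we construct explicit families and find all their unitary Jantzen quotients (Section~\ref{s:class}). Near zero, the negative spectrum has the form $-(a+bm)^{-2}$ in degree one, and is a finite union of geometric progressions in degree two. Near zero, every two-sided contraction has the same composition factors as one of these families, after a change of parameter. Finally, we show in Section~\ref{s:cubic} that conditions (i) and (iii) disappear if the family of Lie algebras is pulled back along $z\mapsto z^3$, while (ii) survives pullback along every odd power.

The closest results that we know, apart from \cite{BHSb}, are those of Subag \cite{Sub18} and Higson--Subag \cite{HS}. They compute the Jantzen quotients of the families for $\mathfrak{so}(2,1)$ and $\mathfrak{so}(3,1)$ that arise from the hydrogen atom. Analytic contractions of representations, taken one side at a time, were constructed by Dooley and Rice \cite{DR83,DR85}, and for all tempered representations by Afgoustidis \cite{Afg}. Gaudillot-Estrada \cite{GE} has studied induced families and the Mackey bijection for all reductive groups over the pullback of $\bg$ along $z=t^2$. There, real values of $t$ do not reach the compact form.

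Several of our tools are borrowed. The Jantzen formalism is that of \cite{BHSb}. The rescaled induced representations in Section~\ref{s:descent} go back to \cite{DR85}; compare \cite{GE}. Controlling a family by a minimal $K$-type of multiplicity one is a device from work on the Mackey bijection \cite{Hig,Sub19}. Condition (ii) comes from Siegel's theorem, applied to the curve traced by the infinitesimal character. The resulting alternative between rational and Pell-type cases is familiar from the study of Hilbert's irreducibility theorem; see \cite{Mul}.

\section{Families of modules and their spectra}

This section collects the definitions and general facts that we need. The groups $G$ and $K$ are connected, and $\theta$ denotes the Cartan involution. We identify representations with their modules of $K$-finite vectors.

\subsection{The contraction families}

Let $\cO=\C[z]$ and let $e$ be an odd positive integer. The \emph{contraction family of order $e$} is $\bg=\cO\otimes\fg_\C$, with the bracket of $\fg_\C$ multiplied by $z^e$ on $\fp_\C\times\fp_\C$ and otherwise unchanged. The real structure $\sigma$ is the conjugate-linear involution that fixes $z$ and $\fg$. The Main Theorem concerns $e=1$, which for $SU(1,1)$ is the family of \cite{BHSb}.

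Throughout we write
\[
z=r^2,\qquad t=r^e.
\]
For $r\ne0$ there is an isomorphism
\[
\iota_t\colon\bg|_z\longrightarrow\fg_\C,\qquad X+Y\longmapsto X+tY\qquad(X\in\fk_\C,\ Y\in\fp_\C),
\]
and $\iota_{-t}=\theta\iota_t$. At a real point $x>0$ we take $t=x^{e/2}$, which carries the real form to $\fg$. At $x<0$ we take $t=i|x|^{e/2}$, which carries it to $\fk\oplus i\fp$.

All our families of modules are quasi-admissible. That is, they are $\cO$-modules with compatible actions of $\bg$ and $K$, whose $K$-isotypical summands are free of finite rank. A family $\cF$ is generically irreducible if $\C(z)\otimes_\cO\cF$ is absolutely irreducible. For $r\neq0$ we write $\cF[r]$ for the fiber $\cF|_{r^2}$, made into a $(\fg_\C,K)$-module by $\iota_t$. Thus $\cF[-r]$ is the twist of $\cF[r]$ by $\theta$.

\subsection{Multiplicity spaces}\label{s:mult}

Let $V$ be an admissible module for a fiber of $(\bg,K)$, and let $\cU$ be the enveloping algebra of that fiber. For each $K$-type $\kappa$, the multiplicity space $V_\kappa=\Hom_K(\kappa,V)$ is a $\cU^K$-module. We use the following standard facts; see \cite{LM} for (M1).

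\begin{enumerate}[\rm (M1)]
\item The submodule generated by the image of $\varphi\in V_\kappa$ has multiplicity space $\cU^K\varphi$. If $V$ is simple and $V_\kappa\ne0$, then $V_\kappa$ is simple and determines $V$.

The first assertion holds for families too. Indeed $\cU(\fk_\C)$ maps onto $\operatorname{End}(\kappa)$, so $(\cU\otimes\cU(\fk_\C))^K$ maps onto $\Hom_K(\kappa,\cU\otimes\kappa)$.

\item Consequently, two admissible modules have the same composition factors, with multiplicities, exactly when every element of $\cU^K$ has the same traces on their multiplicity spaces. Suppose that two modules depend holomorphically on a parameter in a connected open subset of $\C$. If they have the same composition factors for uncountably many parameters, then they do for all.

\item A family with one simple fiber is generically irreducible. In a generically irreducible family all but countably many fibers are simple, and for fixed $\kappa$ the multiplicity space is simple or zero in all but finitely many fibers.

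Indeed, by the density theorem, absolute irreducibility means that the compressions of $\cU$ to each finite sum of isotypical spaces give all its endomorphisms. For each such sum this amounts to the nonvanishing of a minor.
\end{enumerate}

\subsection{Jantzen quotients}\label{s:jantzen}

We recall the construction in \cite[Section 4]{BHSb}. A hermitian family $\cF$ has a nondegenerate $\sigma$-invariant sesquilinear form with values in $\C(z)$. For $x\in\R$, let $\cF_x$ be the localization at $x$ and put
\[
\cF_x^n=\{f\in\cF_x:\operatorname{ord}_x\langle f,f'\rangle\ge n\text{ for all }f'\in\cF_x\}.
\]
The images $\cF|_x^n$ of these modules filter $\cF|_x$. The filtration is finite and exhaustive on each isotypical space. The value at $x$ of $(z-x)^{-n}\langle f,f'\rangle$ is a nondegenerate invariant form on the \emph{Jantzen quotient} $\cF|_x^n/\cF|_x^{n+1}$. We call the quotient \emph{unitary} if a multiple of this form is positive definite.

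\begin{proposition}
A unitary Jantzen quotient at a point $x<0$ is finite-dimensional.
\end{proposition}

\begin{proof}
By Schur's lemma for the generic fiber, the Casimir element of $\fg_\C$ acts on $\cF|_x$ by a scalar. It equals $-\sum X_j^2$ for an orthonormal basis of $\fk\oplus i\fp$, which we may take to extend a basis of $\fk$. The $X_j$ are skew-symmetric on a unitary quotient, so the Casimir element of $K$ is bounded there. Hence only finitely many $K$-types occur.
\end{proof}

\section{Induced representations}

In this section we study representations induced from finite-dimensional representations of parabolic subgroups.

\subsection{Parabolic subgroups and lattices}\label{s:lattices}

Let $P=MAN$ be a minimal parabolic subgroup and $W$ the restricted Weyl group. Extend $\fa_\C$ to a $\theta$-stable Cartan subalgebra $\fh$ of $\fg_\C$, with Weyl group $W_\C$ and weight lattice $\mathsf X$. Choose positive roots compatible with $N$. We use the Killing form to regard duals of subspaces as subspaces of duals. The weight lattice gives $\fh^*$ a rational structure, for which the Killing form and $\fa^*$ are rational. In particular, the orthogonal projection of $\mathsf X$ to a rational subspace is a lattice.

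Let $Q=M_QA_QN_Q$ contain $P$, and put $L=M_QA_Q$ and $K_Q=K\cap M_Q$. The subspace $\fa_Q^*\subseteq\fa^*$ is rational. Each element of $\mathsf X\cap\fa_Q^*$ defines a character of the connected group $L_\C$, trivial on the identity component of $M_Q$. Those that are trivial on all of $M_Q$ form a subgroup $\Gamma$ of finite index. So $\Gamma$ is a full lattice in $\fa_Q^*$.

For an irreducible finite-dimensional representation $\xi$ of $M_Q$, not necessarily unitary, put
\[
\Gamma_\xi=\{\lambda\in\fa_Q^*:\xi\otimes e^{\lambda-\rho_Q}\text{ extends holomorphically to }L_\C\}.
\]
This set is empty or a coset of $\Gamma$. Its points are rational, since $\lambda-\rho_Q$ is the projection of a weight. If $Q=P$, it is not empty. Indeed $M$ is compact, so $\xi$ occurs in an irreducible holomorphic representation of $L_\C$, and that representation is irreducible under $M$ because $\fa$ is central in $\fm\oplus\fa$.

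If $\xi$ is unitary, then it is trivial on $\exp(\fp\cap\fm_Q)$, which lies in the product of the noncompact simple factors of $M_Q$. In that case $\xi\circ\theta=\xi$, and $\xi|_{K_Q}$ is irreducible and determines $\xi$.

\subsection{The compact picture}

For $\lambda\in\fa_{Q,\C}^*$ let $I_Q(\xi,\lambda)$ be the representation obtained from $\xi\otimes e^\lambda$ by normalized induction. It acts on the space $I_\xi=\Ind_{K_Q}^K\xi$, which is independent of $\lambda$. An element $Y\in\fp_\C$ acts as
\begin{equation}\label{e:compact}
B_\lambda(Y)+D(Y),\qquad (B_\lambda(Y)f)(k)=\lambda(\Ad(k^{-1})Y)f(k),
\end{equation}
where $D(Y)$ is independent of $\lambda$.

If $\nu\in\fa_Q^*$, then the operators $B_{i\nu}(Y)$ define on $I_\xi$ the representation
\[
I^0_Q(\xi,\nu)=\Ind_{K_Q\ltimes\fp}^{K\ltimes\fp}(\xi|_{K_Q}\otimes e^{i\nu})
\]
of $G_0$. If $K_Q=K_\nu$ and $\xi|_{K_Q}=\mu$, this is $\pi(\nu,\mu)$. The $\pi(\nu,\mu)$, for dominant $\nu$, are irreducible and pairwise inequivalent \cite{Mac}. The same holds for their modules of $K$-finite vectors, since these are admissible and $\fp$ acts by bounded operators.

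Let $V$ be a finite-dimensional simple $(\fg_\C,K)$-module. It is a representation of $G_\C$, and $V^{\fn_Q}$ is the irreducible representation of $L_\C$ with the same highest weight. Frobenius reciprocity, applied to $V^*$, gives
\begin{equation}\label{e:frob}
V\text{ is a quotient of }I_Q(\xi,\lambda)\iff V^{\fn_Q}\cong\xi\otimes e^{\lambda-\rho_Q}.
\end{equation}
Taking $Q=P$ we obtain a pair $(\delta_V,\lambda_V)$, the \emph{parameter} of $V$. If $\Lambda_V\in\mathsf X$ is the dominant infinitesimal character of $V$, then $\lambda_V=\Lambda_V|_\fa$, and this is strictly dominant.

\subsection{Finite-dimensional composition factors}\label{s:findim}

We quote three results. In them $\delta$ is an irreducible representation of $M$.

\begin{enumerate}[\rm (L1)]
\item The composition factors of a parabolically induced representation depend only on the conjugacy class of the Levi subgroup together with its representation. This follows from the induced character formula \cite[Chapter X]{Kn}.

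\item If $\lambda\in\fa^*$ is strictly dominant, then $I_P(\delta,\lambda)$ has a unique simple quotient $J(\delta,\lambda)$ \cite[Chapter VII]{Kn}. Each minimal $K$-type of $I_P(\delta,\lambda)$ has multiplicity one and occurs in $J(\delta,\lambda)$; see \cite{Vog} and \cite[Chapter XV]{Kn}.

\item If $\lambda\in\fa^*$ is dominant and $J(\delta',\lambda')$ is a composition factor of $I_P(\delta,\lambda)$, then $\lambda-\lambda'$ is a nonnegative combination of positive restricted roots. If $\lambda=\lambda'$, then $\delta\cong\delta'$. This is \cite[IV.4.13]{BW}, applied to the standard modules whose direct sum is $I_P(\delta,\lambda)$.
\end{enumerate}

Fix $Q$ and $\xi$. By Frobenius reciprocity in $M_Q$, the representation $\xi$ is a quotient of a minimal principal series representation of $M_Q$, with a parameter $(\delta,\lambda_0)$ in which $\lambda_0$ is real. Induction in stages gives a surjection
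\begin{equation}\label{e:stages}
I_P(\delta,\lambda_0+\lambda)\longrightarrow I_Q(\xi,\lambda).
\end{equation}
Call $\lambda\in\fa_Q^*$ \emph{deep} if $\langle\lambda,\alpha\rangle\ge C$ for all restricted roots $\alpha$ in $\fn_Q$. The constant $C$ depends on $\xi$. We choose it so large that $\lambda_0+\lambda$ is strictly dominant, that the same holds for the dual $\xi^*$, and that the highest weight of $\xi\otimes e^{\lambda-\rho_Q}$ is dominant for $G_\C$ if in addition $\lambda\in\Gamma_\xi$.

\begin{proposition}
Let $\tau$ be a minimal $K$-type of $I_\xi$.
\begin{enumerate}[\rm (a)]
\item It has multiplicity one, and it generates $I_Q(\xi,\lambda)$ when $\lambda$ is deep.
\item Let $s\mapsto\lambda(s)\in\fa_{Q,\C}^*$ be holomorphic on a connected open subset of $\C$. If its values include a deep point and the negative of a deep point, then $I_Q(\xi,\lambda(s))$ is simple for all but countably many $s$.
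\item For $\lambda\in\fa_Q^*$, a finite-dimensional simple module $V$ is a composition factor of $I_Q(\xi,\lambda)$ if and only if its parameter is $W$-conjugate to $(\delta,\lambda_0+\lambda)$. In that case $V$ contains $\tau$.
\item For deep $\lambda$, such a factor exists if and only if $\lambda\in\Gamma_\xi$. It then satisfies $V^{\fn_Q}\cong\xi\otimes e^{\lambda-\rho_Q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For deep $\lambda$, \eqref{e:stages} shows that $J(\delta,\lambda_0+\lambda)$ is the unique simple quotient of $I_Q(\xi,\lambda)$. By (L2), therefore, $I_\xi$ and $\Ind_M^K\delta$ have the same minimal $K$-types, and (a) follows.

For (b), fix a $K$-type $\kappa$. The submodule of $I_Q(\xi,\lambda)$ generated by $\tau$ contains the $\kappa$-isotypical space exactly when one of a collection of minors is nonzero. These minors are polynomials in $\lambda$. By (a) the condition holds at some $\lambda(s)$, and so it holds for all but countably many $s$. The same argument applies to $\tau^*$ and the dual module $I_Q(\xi^*,-\lambda(s))$. Thus, off a countable set, $\tau$ generates the module and $\tau^*$ generates its dual. Now either a submodule contains $\tau$ or its annihilator contains $\tau^*$. So the module is simple.

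For (c), choose $w\in W$ making $\lambda'=w(\lambda_0+\lambda)$ dominant. If $V$ is a composition factor of $I_Q(\xi,\lambda)$, then by (L1) it is one of $I_P(w\delta,\lambda')$. Comparing infinitesimal characters, we see that $\lambda'$ is the restriction of a $W_\C$-conjugate of $\Lambda_V$. So $\lambda_V-\lambda'$ is a nonnegative combination of positive restricted roots. Since $V=J(\delta_V,\lambda_V)$, (L3) now gives $(\delta_V,\lambda_V)=(w\delta,\lambda')$. Conversely, a module $V$ with this parameter is a composition factor of $I_P(\delta,\lambda_0+\lambda)$ by (L1), and it contains $\tau$ by (L2). As $\tau$ occurs once on each side of \eqref{e:stages}, $V$ is a composition factor of $I_Q(\xi,\lambda)$.

If $\lambda$ is deep we may take $w=1$, so a finite-dimensional factor is the simple quotient. Part (d) follows from \eqref{e:frob} and the theorem of the highest weight.
\end{proof}

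\section{Construction of hermitian families}

In this section $e$ is any odd positive integer, $Q$ is any standard parabolic subgroup, and $\xi$ is an irreducible finite-dimensional \emph{unitary} representation of $M_Q$. Let $\zeta(z)$ be a polynomial with coefficients in $\fa_Q^*$, and put
\[
\lambda_x=|x|^{-e/2}\zeta(x)\qquad(x\in\R,\ x\ne0).
\]
We assume that $\lambda_x$ is deep for some $x<0$.

\subsection{Descent from a double cover}\label{s:descent}

Let $\cE=\C[r]\otimes I_\xi$. Let $K$ act as usual, and let $Y\in\fp_\C$ act as
\[
B_{i\zeta(z)}(Y)+tD(Y).
\]
By \eqref{e:compact} this defines an action of $\bg$. The fiber at $r\ne0$ is $I_Q(\xi,i\zeta(z)/t)$, pulled back by $\iota_t$, and the fiber at $r=0$ is $I^0_Q(\xi,\zeta(0))$. Over a point $x<0$ the parameter $i\zeta(z)/t$ takes the values $\pm\lambda_x$. So by (M3) and part (b) of the proposition in Section~\ref{s:findim}, the module $\C(r)\otimes I_\xi$ is absolutely irreducible.

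To obtain a family over the $z$-line, fix a minimal $K$-type $\tau\subseteq I_\xi$ and define
\[
\cF=\cU(\bg)\,\tau\subseteq\cE,
\]
where the enveloping algebra is taken over $\cO=\C[r^2]$.

\begin{proposition}
The module $\cF$ is a hermitian family, with $\tau$-isotypical summand $\cO\otimes\tau$. For every $r\in\C$, the fibers $\cF|_{r^2}$ and $\cE|_r$ have the same composition factors.
\end{proposition}

\begin{proof}
The isotypical summands of $\cF$ are submodules of free $\cO$-modules of finite rank, so $\cF$ is quasi-admissible.

Let $\chi(u,\lambda)$ be the scalar by which $u\in\cU(\fg_\C)^K$ acts on $\tau$ in $I_Q(\xi,\lambda)$. Since $\xi\circ\theta=\xi$, the $\theta$-twist of $I_Q(\xi,-\lambda)$ is induced from $\xi\otimes e^\lambda$ through the opposite parabolic subgroup. By (L1),
\[
\chi(\theta u,-\lambda)=\chi(u,\lambda).
\]
An element $u\in\cU(\bg)^K$ acts on $\tau\subseteq\cE$ by $\chi(\iota_tu,i\zeta(z)/t)$, which is a polynomial in $r$. The identity above shows that this polynomial is even. By (M1), the $\tau$-isotypical summand of $\cF$ is $\cO\otimes\tau$.

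It follows that $\cF\cap r\cF$ does not contain $\tau$. Its $\C(r)$-span is thus a proper submodule of $\C(r)\otimes I_\xi$, and so is zero. Hence $\C[r]\otimes_\cO\cF=\cF\oplus r\cF$ embeds in $\cE$. By irreducibility,
\[
\C(r)\otimes_\cO\cF=\C(r)\otimes I_\xi .
\]
So $\cF$ is generically irreducible. Moreover the traces of $\cU(\bg)^K$ on the multiplicity spaces of $\cF$ and $\cE$ are the same polynomials. By (M2) the fibers have the same composition factors.

Finally, define a $\C[r]$-valued form on $\cE$ by
\[
\langle f,f'\rangle(r)=\bigl(f(r),f'(\overline r)\bigr)_{L^2(K)}.
\]
It is $\sigma$-invariant, because $\fk$ and $\fp$ act by skew-symmetric operators when $r$ is real. For $u,u'\in\cU(\bg)$ and $v,v'\in\tau$ we have $\langle uv,u'v'\rangle=\langle u'^*uv,v'\rangle$, where $*$ is the anti-involution extending $-\sigma$. This lies in $\cO$, since the $\tau$-component of $u'^*uv$ lies in $\cO\otimes\tau$. So the form is $\cO$-valued on $\cF$. It is nondegenerate because $\langle f,f\rangle\ne0$ for $f\ne0$.
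\end{proof}

\subsection{The unitary quotients}\label{s:quotients}

\begin{theorem}
The family $\cF$ has the following properties.
\begin{enumerate}[\rm (a)]
\item For $x>0$ all the Jantzen quotients are unitary, and their direct sum is $I_Q(\xi,i\lambda_x)$. This is irreducible for all but countably many $x$.
\item For $x=0$ all the Jantzen quotients are unitary, and their direct sum is $I^0_Q(\xi,\zeta(0))$.
\item A point $x<0$ is in the spectrum if and only if $(\delta,\lambda_0+\lambda_x)$ is $W$-conjugate to the parameter of a finite-dimensional simple module $V$. In that case $V$ is the only nonzero unitary Jantzen quotient. When $\lambda_x$ is deep, the condition is that $\lambda_x\in\Gamma_\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\ge0$ and $f\in\cF_x^n$. For $y$ slightly greater than $x$,
\[
(y-x)^{-n}\langle f,f\rangle(y)=(y-x)^{-n}\|f(\sqrt y)\|^2\ge0 .
\]
So the nondegenerate form on each Jantzen quotient is positive definite. The direct sum of the quotients is therefore semisimple, as is $\cE|_{\sqrt x}$. The two have the same composition factors, so they are isomorphic. With (M3), this proves (a) and (b).

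For any real $x$, the quotient $J_x=\cF|_x/\cF|_x^1$ is the Jantzen quotient of level zero. It contains $\tau$ once and is generated by $\tau$. A proper submodule of $J_x$ is orthogonal to $\tau$, hence to all of $J_x$, and so is zero. Thus $J_x$ is the composition factor of $\cF|_x$ that contains $\tau$.

Now let $x<0$. The composition factors of $\cF|_x$ are those of $I_Q(\xi,\lambda_x)$. A nonzero unitary Jantzen quotient is finite-dimensional by Section~\ref{s:jantzen}. It therefore contains $\tau$ by Section~\ref{s:findim}, and so it is $J_x$. Conversely, a finite-dimensional composition factor contains $\tau$ and so is $J_x$. Its form is invariant under the compact group $U$, and is definite by Schur's lemma. Parts (c) and (d) of the proposition in Section~\ref{s:findim} complete the proof.
\end{proof}

\begin{remark}
For $f,f'\in\cF$ and $u\in\cU(\bg)$, the matrix coefficient $\langle uf,f'\rangle(x)$ of $J_x$ is a polynomial in $x$. In this sense $J_x$ converges to $J_0$ from both sides.
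\end{remark}

\section{Arithmetic constraints on a family}

In this section we start from an arbitrary generically irreducible family $\cF$, and assume two things:
\begin{itemize}
\item $\pi(\nu,\mu)$ is a subquotient of $\cF|_0$, with $\nu$ dominant and nonzero;
\item there are negative numbers $x_n\to0$ such that $\cF|_{x_n}$ has a finite-dimensional simple subquotient $V_n$.
\end{itemize}
By Section~\ref{s:jantzen}, both hold for a two-sided contraction. Let $Q$ be the parabolic subgroup attached to $\nu$, so that $S_\nu\subseteq\fa_Q^*$. Put $s_n=|x_n|^{e/2}$, and let $\Lambda_n\in\mathsf X$ be the dominant infinitesimal character of $V_n$. We pass to subsequences freely.

\subsection{The limiting direction}\label{s:siegel}

We use Siegel's theorem in the following form \cite{Sie}, \cite[Chapter 7]{Ser}. \emph{If a geometrically irreducible affine curve over $\Q$ has infinitely many integral points, then its smooth projective model has genus zero and at most two points at infinity.}

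\begin{proposition}
For every odd $e$, we have $s_n\Lambda_n\to\nu$, and the degree of $\nu$ is at most two.
\end{proposition}

\begin{proof}
Let $q$ be a homogeneous $W_\C$-invariant polynomial of degree $j$ on $\fh^*$. Let $Z_q$ be the central element of $\cU(\fg_\C)$ that corresponds to it under the Harish-Chandra isomorphism. It has order $j$, and its symbol is the invariant polynomial $\widetilde q$ on $\fg_\C^*$ extending $q$. By the Poincar\'e--Birkhoff--Witt theorem, $t^j\iota_t^{-1}(Z_q)$ lies in $\C[r]\otimes_\cO\cU(\bg)$. Its value at $r=0$ is the restriction of $\widetilde q$ to $\fp_\C^*$, which acts on $\pi(\nu,\mu)$ by $q(i\nu)$.

By Schur's lemma, the central element $t^j\iota_t^{-1}(Z_q)$ acts on $\C[r]\otimes_\cO\cF$ by a polynomial $c_q(r)$. So the infinitesimal character $\Lambda$ of $\cF[r]$ satisfies
\begin{equation}\label{e:cq}
q(t\Lambda)=c_q(r),\qquad\text{and}\qquad c_q(0)=q(i\nu).
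\end{equation}
Taking $t=is_n$ gives $q(s_n\Lambda_n)\to q(\nu)$ for all $q$. The basic invariants define a proper injective map on the closed dominant chamber, so $s_n\Lambda_n\to\nu$.

The map $\fh^*\to\fh^*/W_\C$ is finite, so by \eqref{e:cq} the $\Lambda_n$ lie on an algebraic set of dimension at most one. They are unbounded, so some irreducible curve contains infinitely many of them. These lattice points are Zariski dense in the curve, which is therefore defined over $\Q$. By Siegel's theorem, its projective closure meets the hyperplane at infinity in at most two points. The set of these points is defined over $\Q$, and it contains
\[
\lim\,[1:\Lambda_n]=\lim\,[s_n:s_n\Lambda_n]=[0:\nu].
\]
Hence the line through $\nu$ is defined over a field of degree at most two.
\end{proof}

If $\nu$ has degree two, its field is $\Q(\sqrt d)$ for a positive nonsquare integer $d$. Some positive multiple of $\nu$ then has the form $\gamma$ below, and we write $\gamma'$ for its conjugate:
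\begin{equation}\label{e:gamma}
\gamma=\gamma_1+\sqrt d\,\gamma_2,\qquad\gamma'=\gamma_1-\sqrt d\,\gamma_2\qquad(\gamma_1,\gamma_2\in\Gamma).
\end{equation}
The space $S_\nu$ has basis $\gamma,\gamma'$. Its rational points are the vectors $a\gamma+a'\gamma'$, where $a\in\Q(\sqrt d)$ and $a'$ is the conjugate of $a$.

\subsection{Lines and hyperbolas}\label{s:conics}

For the rest of this section, $e=1$. We put $t=is$, so that $z=-s^2$.

\begin{proposition}
For small complex $s\ne0$, the infinitesimal character of $\cF[is]$ is represented by
\[
\Lambda(s)=\Lambda^0+\lambda(s),\qquad\lambda(s)=\frac{\nu}{\phi(s)}+\phi(s)\,\eta,
\]
and $\Lambda(s_n)=\Lambda_n$ along a subsequence. Here $\Lambda^0$ is constant and orthogonal to $\fa_Q^*$, and $\phi(s)=s+O(s^3)$ is an odd convergent power series with real coefficients. The vector $\eta$ is zero in degree one, and lies in $\R\gamma'$ in degree two.
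\end{proposition}

\begin{proof}
The equations $q(i\Xi)=c_q(is)$ define a curve of pairs $(s,\Xi)$, finite over the $s$-line. The points $(s_n,s_n\Lambda_n)$ lie on it and tend to $(0,\nu)$. Infinitely many of them lie on one local branch, which has a Puiseux parametrization
\[
s=y^\ell,\qquad\Xi(y)=\sum_{j\ge0}\Xi_jy^j,\qquad\Xi_0=\nu.
\]
After passing to a subsequence and multiplying $y$ by an $\ell$-th root of unity, we may assume that these points have parameters $y_n>0$. The vectors $\Xi(y_n)$ lie in the real span of $\mathsf X$, and hence so do all the $\Xi_j$.

Put $\beta=e^{\pi i/\ell}$. Replacing $y$ by $\beta y$ changes the sign of $s$, and $\cF[-is]$ is the $\theta$-twist of $\cF[is]$. So $-\Xi(\beta y)=w\theta\,\Xi(y)$ for some $w\in W_\C$. Since $W_\C$ is finite, the identity theorem shows that one $w$ serves for all $y$. Thus
\[
w\theta\,\Xi_j=-\beta^j\,\Xi_j .
\]
Both $w\theta$ and $\Xi_j$ are real, so $\Xi_j=0$ unless $\ell$ divides $j$. Therefore $\Lambda(s)=\Xi(y)/s$ is a Laurent series in $s$ with real coefficients, and
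\[
\Lambda(s)=\nu/s+O(1),\qquad\Lambda(-s)=w\theta\,\Lambda(s).
\]
Since $\theta\nu=-\nu$, we get $w\nu=\nu$. So $w$ is a product of reflections in roots orthogonal to $\nu$, and these roots are orthogonal to $\fa_Q^*$. The orthogonal map $w\theta$ is thus $-1$ on $\fa_Q^*$. It follows that the projection of $\Lambda(s)$ to $\fa_{Q,\C}^*$ is odd in $s$.

Let $\lambda(s)$ be the projection of $\Lambda(s)$ to the complexification of $S_\nu$. It is odd. The difference $\Lambda(s)-\lambda(s)$ is holomorphic at $0$. Its values at the $s_n$ lie in a lattice, namely the projection of $\mathsf X$ to $S_\nu^\perp$. These values converge, so they are eventually constant, and the difference is a constant $\Lambda^0$. The projection of $\Lambda^0$ to $\fa_Q^*$ is both odd and constant, so it vanishes.

In degree one, $\lambda(s)=f(s)\nu$ with $f$ odd and $f(s)=1/s+O(s)$. Take $\phi=1/f$. In degree two, $\lambda(s)=f(s)\nu+g(s)\gamma'$, with $f$ as before and $g(s)=O(s)$. So $fg$ is holomorphic at $0$. The quadratic form $a\gamma+b\gamma'\mapsto ab$ is rational, and the $\lambda(s_n)$ lie in a lattice of rational points. Hence the numbers $f(s_n)g(s_n)$ lie in a discrete set. As before, $fg$ is a real constant $c$. Take $\phi=1/f$ and $\eta=c\gamma'$.
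\end{proof}

\subsection{Identification of the fibers}\label{s:fibers}

\begin{proposition}
There is an irreducible finite-dimensional representation $\xi$ of $M_Q$ with the following properties.
\begin{enumerate}[\rm (a)]
\item Along a subsequence, $V_n^{\fn_Q}\cong\xi\otimes e^{\lambda(s_n)-\rho_Q}$. In particular $\lambda(s_n)\in S_\nu\cap\Gamma_\xi$.
\item For small $s\ne0$, the modules $\cF[is]$ and $I_Q(\xi,\lambda(s))$ have the same composition factors. Off a countable set they are simple and isomorphic.
\item The modules $\cF|_0$ and $I^0_Q(\xi,\nu)$ have the same composition factors.
\end{enumerate}
\end{proposition}

\begin{proof}
By Section~\ref{s:conics}, $V_n^{\fn_Q}=\xi_n\otimes e^{\lambda(s_n)-\rho_Q}$, where $\xi_n$ is irreducible under $\fm_Q$, with highest weight independent of $n$. The $\xi_n$ therefore differ by characters of the finite component group of $M_Q$. Along a subsequence they are all equal to one $\xi$, which gives (a).

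Let $\tau$ be a minimal $K$-type of $I_\xi$. By \eqref{e:frob} and Section~\ref{s:findim}, $V_n$ is a quotient of $I_Q(\xi,\lambda(s_n))$ and contains $\tau$ once. By (M3), the $\tau$-multiplicity space of $\cF|_{x_n}$ is simple for large $n$, and so equals that of $V_n$. Thus $\tau$ has multiplicity one in $\cF$.

An element of $\cU(\fg_\C)^K$ acts on $\tau$ by a scalar in $\cF[is]$, and also in $I_Q(\xi,\lambda(s))$. Both scalars are meromorphic at $s=0$. They agree at the $s_n$, and so they agree identically. Both modules are simple for all but countably many small $s$. For the first this is (M3). For the second it follows from Section~\ref{s:findim}, since $\lambda$ is odd and $\lambda(s)$ is deep for small $s>0$. By (M1) the modules are isomorphic whenever both are simple, and (M2) gives (b).

Let $\bg|_{-s^2}$ act on $I_Q(\xi,\lambda(s))$ through $\iota_{is}$. Then $Y\in\fp_\C$ acts as
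\[
B_{is\lambda(s)}(Y)+isD(Y).
\]
This is holomorphic at $s=0$, with value $B_{i\nu}(Y)$. So the equality of traces in (b) extends to $s=0$, which gives (c).
\end{proof}

\subsection{Unitarity on the noncompact side}\label{s:unitary}

\begin{proposition}
If $\cF$ is a two-sided contraction, then $\xi$ is unitary, $\xi|_{K_Q}\cong\mu$, and $\cF|_0\cong\pi(\nu,\mu)$.
\end{proposition}

\begin{proof}
Let $\xi^h$ be the hermitian dual of $\xi$. For small $t>0$ put $s=-it$. Then $\lambda(s)$ is imaginary, because $\lambda$ is odd with real coefficients. So the hermitian dual of $I_Q(\xi,\lambda(s))$ is $I_Q(\xi^h,\lambda(s))$. For all but countably many such $t$, the module $I_Q(\xi,\lambda(s))\cong\cF[t]$ is simple and unitarizable, and hence isomorphic to its hermitian dual.

By (M2), the modules $I_Q(\xi,\lambda(s))$ and $I_Q(\xi^h,\lambda(s))$ have the same composition factors for all small $s\ne0$. In particular $V_n$ is a factor of both at $s=s_n$. For large $n$ the point $\lambda(s_n)$ is deep for both $\xi$ and $\xi^h$. Part (d) of the proposition in Section~\ref{s:findim} then gives $\xi^h\cong\xi$.

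So $\xi$ has a nondegenerate invariant hermitian form $b$. For imaginary $\lambda$, the form $\int_Kb(f(k),f'(k))\,dk$ on $I_Q(\xi,\lambda)$ is invariant. Some of these modules are simple and unitarizable, so this form is definite. If $b$ were indefinite, the space of $\xi$ would have nonzero $K_Q$-invariant subspaces on which $b$ is positive and negative, respectively. Inducing them to $K$ would give a contradiction. Hence $\xi$ is unitary.

It follows that $\xi|_{K_Q}$ is irreducible, and so $I^0_Q(\xi,\nu)$ is simple. By Section~\ref{s:fibers} it is isomorphic to $\cF|_0$. It therefore equals its subquotient $\pi(\nu,\mu)$, and $\xi|_{K_Q}\cong\mu$.
\end{proof}

\section{Two-sided contractions}

We now combine the construction with the constraints, and then give examples.

\subsection{The classification}\label{s:class}

Let $e=1$. If there is a two-sided contraction to $\pi(\nu,\mu)$, then Section~\ref{s:siegel} gives condition (ii) of the Main Theorem, and Section~\ref{s:unitary} gives condition (i). Writing $\mu$ also for the unitary extension, condition (iii) says that $S_\nu\cap\Gamma_\mu$ is not empty. This was shown in Section~\ref{s:fibers}. So the conditions are necessary. The next theorem shows that they are sufficient.

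\begin{defn}
In degree one, the only \emph{allowed} vector is $\eta=0$. In degree two, a vector $\eta\in\R\gamma'$ is \emph{allowed} if $\nu/s+s\eta\in\Gamma_\mu$ for some $s>0$.
\end{defn}

\begin{theorem}
Assume conditions {\rm(i)--(iii)}. Allowed vectors exist, and for each allowed $\eta$ there is a two-sided contraction $\cF_\eta$ to $\pi(\nu,\mu)$ with the following properties.
\begin{enumerate}[\rm (a)]
\item At $x>0$ all the Jantzen quotients are unitary, and their direct sum is $I_Q\bigl(\mu,i(\nu-x\eta)/\sqrt x\bigr)$.
\item The fiber at $0$ is $\pi(\nu,\mu)$.
\item For small $s>0$, the point $-s^2$ is in the spectrum if and only if $\nu/s+s\eta\in\Gamma_\mu$. The unitary quotient is then the irreducible representation $V$ of $U$ with $V^{\fn_Q}\cong\mu\otimes e^{\nu/s+s\eta-\rho_Q}$.
\item Near zero, the negative spectrum coincides with
\begin{align*}
&\{-(a+bm)^{-2}:m=0,1,2,\dots\}&&\text{in degree one},\\
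&\{-c_j\,\varepsilon^{-2m}:1\le j\le k,\ m=0,1,2,\dots\}&&\text{in degree two}.
\end{align*}
Here $a,b,c_j>0$, $k\ge1$, and $\varepsilon>1$ is a unit of $\Z[\sqrt d]$.
\end{enumerate}
Conversely, let $\cF$ be any two-sided contraction to $\pi(\nu,\mu)$. Then $\cF|_0\cong\pi(\nu,\mu)$. There are an allowed $\eta$ and a real-analytic change of parameter $\widetilde x=x+O(x^2)$ such that $\cF|_x$ and $\cF_\eta|_{\widetilde x}$ have the same composition factors as $(\fg_\C,K)$-modules for all small real $x\ne0$.
\end{theorem}

\begin{proof}
The set $S_\nu\cap\Gamma_\mu$ is a coset of a full lattice in $S_\nu$. In degree two, it therefore contains a point $a\nu+b\gamma'$ with $a>0$. Taking $s=1/a$ shows that $\eta=ab\gamma'$ is allowed.

Given an allowed $\eta$, apply the theorem in Section~\ref{s:quotients} with $\xi=\mu$ and $\zeta(z)=\nu-z\eta$. At $x=-s^2$ we have $\lambda_x=\nu/s+s\eta$, which is deep for small $s>0$. This gives a hermitian family with properties (a), (b) and (c). That theorem also describes the rest of the negative spectrum.

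In degree one, $S_\nu\cap\Gamma_\mu=(a+b\Z)\nu$ for some $a,b>0$, and (d) follows. In degree two, Pell's equation provides a unit $\varepsilon>1$ of norm one in $\Z[\sqrt d]$. Define a linear map $T$ of $S_\nu$ by $T\gamma=\varepsilon\gamma$ and $T\gamma'=\varepsilon^{-1}\gamma'$. It is an automorphism of the lattice
\[
\Gamma'=\{a\gamma+a'\gamma':a\in\Z[\sqrt d]\}\subseteq\Gamma .
\]
Choose a positive integer $\ell$ with $S_\nu\cap\Gamma_\mu\subseteq\ell^{-1}\Gamma'$. After replacing $\varepsilon$ by a power, $T$ acts trivially on the finite group $\ell^{-1}\Gamma'/\Gamma'$, and so preserves $S_\nu\cap\Gamma_\mu$. On the curve $\nu/s+s\eta$ it acts by $s\mapsto s/\varepsilon$. Hence the set of $s>0$ with $\nu/s+s\eta\in\Gamma_\mu$ is invariant under multiplication by $\varepsilon^{\pm1}$. It is nonempty, and it has finitely many points in $[1,\varepsilon]$. This proves (d), and shows that $\cF_\eta$ is a two-sided contraction.

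For the converse, take $\eta$ and $\phi$ from Section~\ref{s:conics}, and define $\widetilde x=-\phi(s)^2$ where $x=-s^2$. The assertions follow from Sections~\ref{s:fibers} and \ref{s:unitary}, together with the proposition in Section~\ref{s:descent}.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Families of higher order}\label{s:cubic}

The definition of a two-sided contraction makes sense for the contraction family of any odd order. If the order may be chosen, only the degree of $\nu$ matters.

\begin{theorem}
For $\nu\ne0$ and any $\mu$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item The degree of $\nu$ is at most two.
\item For $e=3$ there is a two-sided contraction that has $\pi(\nu,\mu)$ as a Jantzen quotient at $0$.
\item For some odd $e$ there is a two-sided contraction to $\pi(\nu,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Section~\ref{s:siegel}.

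Assume (a). We work with the minimal parabolic subgroup $P$ and its lattice $\Gamma$, even if $\nu$ is singular. Choose an irreducible constituent $\delta$ of $\mu|_M$. By Section~\ref{s:lattices} there are a strictly dominant $\lambda_1\in\Gamma_\delta$ and a positive integer $\ell$ with $\ell\lambda_1\in\Gamma$. Write $\nu=c^3\gamma$, with $c>0$ and $\gamma$ as in \eqref{e:gamma}; in degree one take $d=2$ and $\gamma_2=0$. Put
\[
\zeta(z)=\nu-\tfrac12c\,\lambda_1z+\tfrac12c^{-1}\lambda_1z^2-c^{-3}\gamma'z^3 .
\]
For $x<0$ and $y=c|x|^{-1/2}$ we have
\[
\lambda_x=y^3\gamma+y^{-3}\gamma'+\tfrac12(y+y^{-1})\lambda_1,
\]
which is deep for large $y$.

Let $y$ run through the positive powers of a unit of $\Z[\sqrt d]$ that exceeds $1$, has norm one, and is congruent to $1$ modulo $\ell$. Then $y^3\gamma+y^{-3}\gamma'\in\Gamma$, and $\frac12(y+y^{-1})$ is an integer congruent to $1$ modulo $\ell$. So $\lambda_x\in\Gamma_\delta$. By Section~\ref{s:quotients}, the spectrum of the family $\cF$ attached to $\delta$ and $\zeta$ contains $[0,\infty)$ and a negative sequence tending to zero.

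The Jantzen quotients at $0$ are unitary, with sum $I^0_P(\delta,\nu)$. This contains $\pi(\nu,\mu)$, because $\Ind_M^{K_\nu}\delta$ contains $\mu$. Fix a copy of $\pi(\nu,\mu)$ in the quotient of some level $n\ge0$. Let $\cF'$ consist of the elements of $\cF\cap\cF_0^n$ whose classes lie in that copy. It is a submodule containing $z^{n+1}\cF$, so it agrees with $\cF$ away from $0$. The form $z^{-n}\langle\ ,\ \rangle$ is regular on $\cF'$, and its value at $0$ is the pullback of the inner product under the surjection $\cF'\to\pi(\nu,\mu)$. So $\pi(\nu,\mu)$ is a Jantzen quotient of $\cF'$.
\end{proof}

\subsection{Examples}

Suppose that $G$ has real rank one. Then $Q=P$, the degree of $\nu$ is one, and $S_\nu=\fa^*$ meets $\Gamma_\mu$ by Section~\ref{s:lattices}. So every infinite-dimensional irreducible unitary representation of $G_0$ has a two-sided contraction with $e=1$. For $SU(1,1)$, identify $\fa^*$ with $\R$ so that $\rho_P=1$. Take $\nu=1$ and $\mu$ trivial. Then $\Gamma_\mu$ is the set of odd integers, and the Casimir acts by $(i/t)^2-1=-(1+z)/z$. We recover the family of \cite{BHSb} and its spectrum.

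Now let $G=SL(3,\R)$, and write $(a,b)$ for $a\varpi_1+b\varpi_2$. Let $\nu$ be regular and $\mu$ trivial. The group $M$ is the $2$-torsion subgroup of the diagonal torus and $\rho_P=(1,1)$. So $\Gamma_\mu$ is the set of pairs of odd integers. In degree two $S_\nu=\fa^*$, and the criterion stated in the introduction follows.

For instance, take $\nu=(\sqrt2,1)$ and $\eta=\frac18(-\sqrt2,1)$. Then $\nu/s+s\eta$ traces the branch $b>0$ of the hyperbola
\[
a^2-2b^2=-1,\qquad\text{with}\quad a+b\sqrt2=2\sqrt2/s .
\]
Its integral points with $a>0$ are given by $a+b\sqrt2=(1+\sqrt2)^{2m+1}$ for $m\ge0$, and both coordinates are odd. An integral point with $a<0$ has dominant conjugate $(b,|a|-b)$, whose second coordinate is even, so it contributes nothing. By Section~\ref{s:quotients}, the whole spectrum is
\[
\bigl\{-8(1+\sqrt2)^{-4m-2}:m=0,1,2,\dots\bigr\}\cup[0,\infty).
\]
The unitary quotients at the negative points are the representations of $SU(3)$ with highest weights $(0,0)$, $(6,4)$, $(40,28)$, $(238,168)$, and so on.

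\end{document}
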